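\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Pro}{Proposition}
\newcommand{\halmos}{\hfill$\square$\medskip}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{A ruin problem with prescribed claims and\\
Massart's inequality for weighted samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ruin of a company that pays $n$ claims of known, unequal
sizes at independent uniform times. For a fair premium the ruin
probability is the tail of the one-sided Kolmogorov--Smirnov statistic
of a weighted sample. By reducing $2^n-1$ linear constraints to the
crossing of one broken line, we express the law of this statistic
through $n+1$ independent exponential variables. We then prove that the
Dvoretzky--Kiefer--Wolfowitz inequality holds for weighted samples with
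Massart's sharp constants and the effective sample size, provided the
largest weight is at most a fixed fraction of the Euclidean norm of the
weights. For arbitrary weights we obtain the same inequality in the far
tail, the sharp bound on the mean, and a Bernstein bound with leading
constant one.
\end{abstract}

\section{A ruin problem with prescribed claims}

Consider a company that knows the sizes $w_1,\dots,w_n>0$ of next year's
claims but not their dates $U_1,\dots,U_n$, which are independent and
uniform on $[0,1]$. Put
\[
S(t)=\sum_{i=1}^n w_i\ind_{\{U_i\le t\}},\quad
W=\sum_i w_i,\quad \sigma^2=\sum_i w_i^2,\quad w_*=\max_i w_i .
\]
The company starts with reserve $u>0$ and collects premiums at rate
$p=W-u+z>0$, so that it ends the year with reserve $z>0$. Its ruin
probability is
\[
\psi(u,z)=P\big(S(t)>u+pt\ \text{ for some } t\in[0,1]\big).
\]
When $z=u$ we have
\[
\psi(u,u)=P(D>u),\qquad D=\sup_{0\le t\le 1}\big(S(t)-Wt\big).
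\]
The variable $D$ is a basic object in statistics. Let
$\xi_1,\dots,\xi_n$ be independent with distribution function $F$, and
let $F_w(y)=\sum_i w_i\ind_{\{\xi_i\le y\}}$. By the quantile transform
and the symmetry $U_i\mapsto 1-U_i$, both $\sup(F_w-WF)$ and
$\sup(WF-F_w)$ are stochastically at most $D$. They have the law of $D$
if $F$ is continuous. The problem we address is whether
\begin{equation}\label{goal}
P(D>u)\le e^{-2u^2/\sigma^2}.
\end{equation}
If $W=1$, then $\sigma^{-2}$ is the effective sample size. The right-hand
side is the limit for equal weights as $n\to\infty$ with $u/\sigma$
fixed, so neither the exponent $2$ nor the leading constant $1$ can be
improved.

For equal weights, (\ref{goal}) is the inequality of Dvoretzky, Kiefer
and Wolfowitz \cite{DKW} with the sharp constant. Massart \cite{Mas}
proved it when the right-hand side is at most $1/2$, which suffices for
the two-sided inequality at every level, and Reeve \cite{Ree} proved it
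for all $u$. Both proofs use the fact that $S(t)$ determines the number
of claims, and this fails for unequal weights. At a single time $t$ the
bound is Hoeffding's \cite{Hoe}. The uniform bounds for unequal weights
in Marcus and Zinn \cite{MZ} and Chen \cite{Chen} have a smaller exponent
and a prefactor depending on $u$. Pournaderi \cite{Pou} treats the
different case of weights that depend on the observations, with an
unspecified universal constant. We know of no earlier proof of
(\ref{goal}) for a general class of unequal weights.

We prove (\ref{goal}) for $u\ge\max\{\sigma/2,\,10^4w_*\}$. This gives
the two-sided inequality with Massart's constants, at every level,
whenever $\sigma\ge 2\cdot10^4w_*$. It also gives (\ref{goal}) for all
weights when $u\ge10^4\sigma$. We do not prove (\ref{goal}) in the
remaining range, although we expect it to hold there.
\medskip

{\bf The geometric idea.} Avram, Palmowski and Pistorius \cite{APP}
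study two companies that share the same claims. They observe that the
failure of one of two linear constraints is the crossing of a single
broken line, the envelope of the two. A similar picture arises here with many
companies. For a set $A$ of indices write $w_A=\sum_{i\in A}w_i$. Ruin
occurs if and only if $w_A>u+p\max_{i\in A}U_i$ for some nonempty $A$.
Let $E_0,\dots,E_n$ be independent standard exponential variables and put
$E_A=\sum_{i\in A}E_i$. We shall see that the ruin probability does not
change when $p\max_{i\in A}U_i$ is replaced by $zE_A/E_0$. This makes
all the constraints linear.
\medskip

{\bf Reduction to one broken line.} Attach to each $A$ a company whose
reserve at an auxiliary time $r$ is $E_A+ur-w_Ar$. The first of these
companies is ruined when the broken line
\[
\Lambda(r)=\max_A\,(w_Ar-E_A)=\sum_{i=1}^n(w_ir-E_i)^+
\]
crosses the line $ur$. This happens at the time
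\begin{equation}\label{tau}
\tau=\min_{A:\,w_A>u}\frac{E_A}{w_A-u}=\inf\{r>0:X(r)>u\},
\end{equation}
where
\[
X(r)=\Lambda(r)/r=\sum_iX_i(r),\qquad X_i(r)=(w_i-E_i/r)^+ .
\]
If $u\ge W$ then $\tau=\infty$. Unlike $S(t)-Wt$, the process $X$ is a
sum of independent {\em nondecreasing} processes, so it crosses each
level at most once.

Section \ref{s:eq} derives an integral equation for $\psi$, and Section
\ref{s:sol} solves it in terms of $\tau$. Section \ref{s:LT} studies the
Laplace transform of $X$ and the associated change of measure. The bound
(\ref{goal}) is proved in Section \ref{s:main}. The proofs of the lemmas
are collected in the Appendix.

\section{The integral equation in the terminal reserve}\label{s:eq}

If $u\ge W$, ruin is impossible. Otherwise we condition on one claim, as
is done in \cite[Section 2]{APP}; here the convenient choice is the last
one. Let $\psi_i$ denote the ruin probability when claim $i$ is deleted,
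and write $p(z)=W-u+z$.

\begin{Pro}\label{p:eq}
For $0<u<W$ and $z>0$,
\begin{equation}\label{inteq}
p(z)^n\big(1-\psi(u,z)\big)
=\sum_{i=1}^n\int_0^z p(y)^{n-1}\big(1-\psi_i(u,y+w_i)\big)\,dy .
\end{equation}
\end{Pro}

{\it Proof.} Rescale time so that the premium rate is $1$ and the horizon
is $p(z)$. The left-hand side is then the volume of the set of arrival
vectors in $[0,p(z)]^n$ that do not cause ruin. Split this set according
to the index $i$ of the last claim and the reserve $y\in[0,z]$ left just
after it. This claim arrives at time $p(z)-(z-y)=p(y)$. The other claims
lie in $[0,p(y)]$ and must not cause ruin in the problem without claim
$i$, whose terminal reserve is $y+w_i$. The horizon of that problem is
$(W-w_i)-u+(y+w_i)=p(y)$. These configurations therefore have volume
$p(y)^{n-1}(1-\psi_i(u,y+w_i))$. \halmos

\section{Probabilistic solution}\label{s:sol}

The classical expression for $\psi$ is a sum over subsets of claims,
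obtained from the ballot theorem (see Tak\'acs \cite{Tak}). The following
one is better suited to estimates.

\begin{Thm}\label{t:law}
For $u,z>0$ with $W-u+z>0$,
\begin{equation}\label{law}
\psi(u,z)=E[e^{-z\tau}]=z\int_0^\infty e^{-zr}P(X(r)>u)\,dr .
\end{equation}
In particular, $D$ has the same law as
$\displaystyle\max_{A\ne\emptyset}\frac{w_AE_0}{E_0+E_A}$.
\end{Thm}

{\it Proof.} The process $X$ is continuous and nondecreasing, and it is
strictly increasing where it is positive. Hence $\{\tau<r\}=\{X(r)>u\}$,
which gives the second equality. We prove the first by induction on $n$.
Both sides vanish when $u\ge W$, and this covers $n=0$.

Let $u<W$, so that $\tau<\infty$. Put $\chi(z)=E[e^{-z\tau}]$, and define
$\tau_i$ and $\chi_i$ in the same way with claim $i$ deleted. Let
$\mathcal A=\{i:E_i<w_i\tau\}$. We have $i\notin\mathcal A$ if and only
if $E_i\ge w_i\tau_i$, and in that case $\tau=\tau_i$. Since $E_i$ is
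independent of $\tau_i$,
\begin{equation}\label{del}
\chi_i(z+w_i)=E[e^{-z\tau};\,i\notin\mathcal A].
\end{equation}

Fix a set $B$ with $w_B>u$. The event $\{\mathcal A=B\}$ says that, for
$r=E_B/(w_B-u)$, we have $E_i<w_ir$ for $i\in B$ and $E_j\ge w_jr$ for
$j\notin B$. On this event $\tau=r$. The conditions for $i\in B$ involve
only the ratios $E_i/E_B$, which are independent of the gamma variable
$E_B$. Given $r$, the other conditions have probability $e^{-r(W-w_B)}$.
So on $\{\mathcal A=B\}$ the density of $\tau$ is a constant multiple of
$r^{|B|-1}e^{-r(W-u)}$. It follows that
\[
p(z)\,E[\tau e^{-z\tau}]=E\big[|\mathcal A|\,e^{-z\tau}\big]
=\sum_i\big(\chi(z)-\chi_i(z+w_i)\big),
\]
where the last step is (\ref{del}). Equivalently,
\[
\frac{d}{dz}\Big[p(z)^n(1-\chi(z))\Big]
=p(z)^{n-1}\sum_i\big(1-\chi_i(z+w_i)\big).
\]
As $\chi(0)=1$, Proposition \ref{p:eq} and the induction hypothesis give
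$\chi(z)=\psi(u,z)$.

Finally, $P(D>u)=P(u\tau<E_0)$. By (\ref{tau}), this is the probability
that $u(E_0+E_A)<w_AE_0$ for some $A$. \halmos

The summands of $X(r)$ have the laws
\begin{equation}\label{Xi}
P(X_i(r)\in dy)=e^{-rw_i}\big(\delta_0(dy)+re^{ry}\ind_{(0,w_i)}(y)\,dy\big).
\end{equation}
This yields two bounds that need no assumption on the weights.

\begin{Cor}\label{c:all}
Let $Q(r)=\prod_i(1+rw_i)e^{-rw_i}$. Then
\[
E[D]=\frac12\int_0^\infty\frac{1-Q(r)}{r^2}\,dr
\le\sigma\sqrt{\frac\pi8}=\int_0^\infty e^{-2u^2/\sigma^2}du,
\]
and for every $u>0$,
\[
P(D>u)\le\exp\Big(-\frac{2u^2}{\sigma^2+\frac23uw_*}\Big).
\]
\end{Cor}

{\it Proof.} By (\ref{Xi}), $E[e^{-rX(r)}]=Q(r)$ and
$E[rX(r)e^{-rX(r)}]=-rQ'(r)/2$. Integrating (\ref{law}) with $z=u$ over
$u$ gives
\[
E[D]=\int_0^\infty\big(1-Q(r)+rQ'(r)/2\big)\,r^{-2}\,dr .
\]
An integration by parts gives the stated formula, and the bound follows
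from $Q(r)\ge e^{-\sigma^2r^2/2}$.

Next, $X_i(r)$ has the law of the largest jump up to time $r$ of a
compound Poisson process with L\'evy density $\ind_{(0,w_i)}$. So $X(r)$
is stochastically at most $Y(r)$, where $Y$ is the sum of independent
such processes. Let $\lambda=2u/(\sigma^2+\frac23uw_*)$. The inequality
$e^y-1-y\le y^2/(2-2y/3)$ for $0\le y<3$ gives
\[
\log E[e^{\lambda Y(1)}]
=\lambda^{-1}\sum_i(e^{\lambda w_i}-1-\lambda w_i)\le u .
\]
Thus $e^{\lambda Y(r)-ur}$ is a supermartingale. If $\tau_Y$ is the first
passage time of $Y$ above $u$, then (\ref{law}) and optional stopping
give $P(D>u)\le E[e^{-u\tau_Y}]\le e^{-\lambda u}$. \halmos

The last step is the usual proof of Lundberg's inequality \cite{AA}. The
function $Q$ is familiar as the tail of the first repeat time in the
Poissonized birthday problem of Camarri and Pitman \cite{CP}.

\section{Laplace transform in space}\label{s:LT}

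By (\ref{Xi}), for $\lambda\ge0$ we have
$E[e^{\lambda X_i(r)}]=K(rw_i,\lambda w_i)$, where
\begin{equation}\label{K}
K(a,b)=\frac{be^{-a}+ae^{b}}{a+b}
=e^b\Big(1-b\int_0^1e^{-(a+b)v}dv\Big).
\end{equation}
Set
\[
k(a,b)=\partial_a\log K(a,b),\qquad \gamma(x)=\frac{x^4}{576+15x^2}.
\]
Part (ii) of the next lemma is Hoeffding's lemma with a fourth order
gain.

\begin{Lem}\label{l:K}
Let $a\ge0$ and $b>0$.

(i) $K$ is nondecreasing and concave in $a$, with $K(0,b)=1$. Moreover
\[
0\le k(a,b)\le k(0,b)=\frac{e^b-1-b}{b},\qquad
a\,k(a,b)\le\min\{\log K(a,b),1\}.
\]

(ii) $\log K(a,b)\le(a+b)^2/8-\gamma(a+b)$.
\end{Lem}

Multiplying $u$ and all the weights by $4u/\sigma^2$ changes neither side
of (\ref{goal}). We may therefore normalize so that
\begin{equation}\label{norm}
\sigma^2=4u ,
\end{equation}
and then the right-hand side of (\ref{goal}) is $e^{-u/2}$. Define
\[
H(r,\lambda)=-u(r+\lambda)+\sum_i\log K(rw_i,\lambda w_i),
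\qquad \Gamma=\sum_i\gamma(w_i).
\]
We need one tilt that works for all $r$ at once. A minimax choice of this
kind is also central to Reeve's argument \cite{Ree}.

\begin{Lem}\label{l:beta}
Under (\ref{norm}) there is $\beta\in[1/2,1)$ such that
$H(r,\beta)\le-u/2-\Gamma$ for all $r\ge0$.
\end{Lem}

For $r>0$ let $P_r^\lambda$ be the law of $(X_1(r),\dots,X_n(r))$
reweighted by $e^{\lambda X(r)}$ and normalized. Under $P_r^\lambda$ we
denote the coordinates by $X_i$. They are still independent, and we write
$X=\sum_iX_i$ and $X^{(i)}=X-X_i$. Put
\[
f_i^\lambda(r,y)=\partial_rP_r^\lambda(X_i>y),
\]
which vanishes unless $0\le y<w_i$. The law of each $X_i$ is continuously
differentiable in $r$ in total variation. The product rule therefore
gives, for every real $v$,
\begin{equation}\label{flux}
\frac{d}{dr}P_r^\lambda(X>v)
=\sum_iE_r^\lambda\big[f_i^\lambda(r,v-X^{(i)})\big].
\end{equation}

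\section{The Gaussian bound}\label{s:main}

We now combine (\ref{law}) with this change of measure to obtain the main
result.

\begin{Thm}\label{t:main}
For all positive weights and all $u\ge\max\{\sigma/2,\,10^4w_*\}$,
\[
P(D>u)\le e^{-2u^2/\sigma^2}.
\]
\end{Thm}

The plan is to compare the rate at which $X$ crosses the level $u$ with
the rate at which the tilted laws carry mass across it. The total mass
carried is at most one. If the comparison held with no error, Lemma
\ref{l:beta} would finish the proof. It holds claim by claim, up to an
error of fourth order.

\begin{Lem}\label{l:flux}
(i) For $\lambda\ge0$ we have $f_i^\lambda\ge0$ and
\[
m^\lambda(r):=\sum_i\int_0^{w_i}f_i^\lambda(r,y)\,dy
\ \ge\ \frac12\sum_iw_i^2e^{-4(r+\lambda)w_i/3}.
\]

(ii) Let $\beta\in[1/2,1]$. There are functions $\Delta_i\ge0$ such that,
for $0\le y<w_i$,
\[
\frac{e^{\beta y}f_i^0(r,y)}{K(rw_i,\beta w_i)}
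\le f_i^\beta(r,y)+\Delta_i(r).
\]
They satisfy $\Delta_i(r)\le r^2w_i^4e^{3w_*}/8$ for all $r>0$, and
$\Delta_i(r)\le163\,\gamma(w_i)$ for $1/9\le r\le1$.
\end{Lem}

The error is incurred only on the event
\[
N=\{|X-u|\le w_*\},
\]
and the process spends little time there.

\begin{Lem}\label{l:occ}
For every $\lambda\ge0$,
\[
\int_0^\infty m^\lambda(r)P_r^\lambda(N)\,dr\le4w_* .
\]
In particular, under (\ref{norm}),
\begin{equation}\label{occ}
\int_0^\infty e^{-2(r+\lambda)w_*}P_r^\lambda(N)\,dr\le 2w_*/u .
\end{equation}
\end{Lem}

We shall also use the inequality of Kearns and Saul \cite{KS}, proved in
\cite{BK}: for $0<t<1/2$ and real $x$,
\begin{equation}\label{KS}
(1-t)e^{-tx}+te^{(1-t)x}
\le\exp\Big(\frac{(1-2t)\,x^2}{4\log((1-t)/t)}\Big).
\end{equation}
The left-hand side equals $K(tx,(1-t)x)$.
\medskip

{\it Proof of Theorem \ref{t:main}.} Normalize as in (\ref{norm}). The
hypothesis becomes $u\ge1$ and $w_*\le10^{-4}u$, and we must show that
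$\psi(u,u)\le e^{-u/2}$. Take $\beta$ from Lemma \ref{l:beta}, and put
$\Delta=\sum_i\Delta_i$ and $Y_i=u-X^{(i)}$. By Theorem \ref{t:law} and
(\ref{flux}), followed by the change of measure in the coordinates
$j\ne i$,
\begin{align*}
\psi(u,u)&=\int_0^\infty e^{-ur}\sum_iE_r^0\big[f_i^0(r,Y_i)\big]\,dr\\
&=\int_0^\infty e^{H(r,\beta)}\sum_i
E_r^\beta\Big[\frac{e^{\beta Y_i}f_i^0(r,Y_i)}{K(rw_i,\beta w_i)}\Big]dr .
\end{align*}
If $0\le Y_i<w_i$, then $N$ occurs, because $X-u=X_i-Y_i$. Hence Lemma
\ref{l:flux}(ii) and (\ref{flux}) give
\[
\psi(u,u)\le\int_0^\infty e^{H(r,\beta)}\frac{d}{dr}P_r^\beta(X>u)\,dr
+\int_0^\infty e^{H(r,\beta)}\Delta(r)P_r^\beta(N)\,dr .
\]
The derivative in the first integral is nonnegative and integrates to at
most one. By Lemma \ref{l:beta}, that integral is at most
$e^{-u/2-\Gamma}$. Write the second integral as $R_1+R_2+R_3$, according
to the ranges $(0,1/9)$, $[1/9,1]$ and $(1,\infty)$. It suffices to prove
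\begin{equation}\label{need}
R_2\le\tfrac23e^{-u/2}(1-e^{-\Gamma}),\qquad
R_1+R_3\le\tfrac13e^{-u/2}(1-e^{-\Gamma}).
\end{equation}

{\it The middle range.} Lemmas \ref{l:beta} and \ref{l:flux}(ii) give
\[
R_2\le163\,\Gamma\, T\,e^{-u/2-\Gamma},\qquad
T=\int_{1/9}^1P_r^\beta(N)\,dr .
\]
So we need $163\,\Gamma T\le\frac23(e^\Gamma-1)$. If $\Gamma\ge8$, this
follows from $T\le1$.

Suppose that $\Gamma<8$. For $w_i>1$ we have $w_i^2\le591\gamma(w_i)$, so
the weights larger than $1$ contribute at most $4728$ to $\sigma^2$. If
there is such a weight, then $u>10^4$. In either case
$\sum_{w_i\le1}w_i^2\ge3.5u$. For $r\le1$, Lemma \ref{l:flux}(i) gives
\[
m^\beta(r)\ge1.75\,e^{-8/3}u\ge0.12u .
\]
By Lemma \ref{l:occ}, $T\le4w_*/(0.12u)\le1/300$. Therefore
$163\,\Gamma T\le\frac23\Gamma\le\frac23(e^\Gamma-1)$.

{\it The outer ranges.} Put $\kappa=\sum_iw_i^4$, so that
$\Delta(r)\le r^2\kappa e^{3w_*}/8$. For $\lambda\in\{0,1\}$,
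\begin{equation}\label{retilt}
e^{H(r,\beta)}P_r^\beta(N)=e^{-ur}E_r^0\big[e^{\beta(X-u)};N\big]
\le e^{w_*}e^{H(r,\lambda)}P_r^\lambda(N).
\end{equation}

For $r\le1/9$ take $\lambda=1$. Since $K$ is nondecreasing in $a$,
(\ref{KS}) with $t=1/10$ and $x=10w_i/9$ gives
\[
\log K(rw_i,w_i)\le\log K(w_i/9,w_i)\le0.1125\,w_i^2 .
\]
Hence $H(r,1)\le-0.55u$. By (\ref{retilt}) and (\ref{occ}),
\[
R_1\le\frac{1}{324}\,\kappa\,e^{7w_*}\frac{w_*}{u}\,e^{-0.55u}.
\]

For $r\ge1$ take $\lambda=0$, for which $H(r,0)=-ur$. Since $u\ge1$ and
$u-2w_*\ge0.99u$,
\[
r^2e^{-(u-2w_*)r}\le e^{-0.55u}\,r^2e^{0.55-0.99r}\le e^{-0.55u}.
\]
By (\ref{retilt}) and (\ref{occ}) again,
\[
R_3\le\frac14\,\kappa\,e^{4w_*}\frac{w_*}{u}\,e^{-0.55u}.
\]

To compare these bounds with (\ref{need}), note that
\[
\kappa\le(576+15w_*^2)\Gamma\le576\,e^{w_*}\Gamma,\qquad
\Gamma\le(1+\Gamma)(1-e^{-\Gamma}).
\]
Also $\Gamma\le\sigma^2/15=4u/15$, so $1+\Gamma\le6e^{0.049u}$. Finally
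$e^{8w_*}\le e^{0.001u}$. Altogether,
\[
R_1+R_3\le\frac{576\cdot6}{3\cdot10^4}\,e^{-u/2}(1-e^{-\Gamma}).
\]
The constant is less than $1/3$, and (\ref{need}) follows. \halmos

\begin{Cor}\label{c:two}
Let $\bar\sigma=\max\{\sigma,\,2\cdot10^4w_*\}$. For every distribution
function $F$ and every $u>0$,
\[
P\Big(\sup_y|F_w(y)-WF(y)|>u\Big)\le2e^{-2u^2/\bar\sigma^2}.
\]
In particular, the bound is $2e^{-2u^2/\sigma^2}$ whenever
$\sigma\ge2\cdot10^4w_*$.
\end{Cor}

{\it Proof.} If $u<\bar\sigma/2$, the right-hand side exceeds one.
Otherwise the left-hand side is at most $2P(D>u)$. Adding claims
increases $X$, so by (\ref{law}) it does not decrease $P(D>u)$. Add
claims of size at most $w_*$ until the norm of the weights is
$\bar\sigma$, and apply Theorem \ref{t:main}. \halmos

The number $10^4$ has not been optimized. It enters because the error
$\Delta$ and the gain $\Gamma$ have the same order, so the estimate needs
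the small factor $w_*/u$ supplied by Lemma \ref{l:occ}. Removing the
condition altogether would require a further argument.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:K}}

(i) The second expression in (\ref{K}) shows that $K$ is nondecreasing
and concave in $a$. It also gives the values of $K$ and $k$ at $a=0$. The
function $\log K$ is concave too, so $k$ is nonincreasing in $a$ and
$ak\le\log K$. Concavity of $K$ gives $a\,\partial_aK\le K-1$, and hence
$ak\le1$.

(ii) Put $x=a+b$ and $t=a/x$, so that $\log K=-tx+\log(1-t+te^x)$. This
is concave in $t$ and is largest when $1-t+te^x=(e^x-1)/x$. With $s=x/2$
and $y_j=s^2/(\pi j)^2$, the largest value is
\[
\log\frac{\sinh s}{s}+s\coth s-1
=\sum_{j\ge1}\Big(\log(1+y_j)+\frac{2y_j}{1+y_j}\Big).
\]
We have $3\sum_jy_j=x^2/8$ and $y-\log(1+y)\ge y^2/(2(1+y))$. Therefore
\[
\frac{x^2}{8}-\log K\ge\frac52\sum_j\frac{y_j^2}{1+y_j}
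\ge\frac{s^4}{36(1+s^2/\pi^2)}\ge\gamma(x).
\]
\halmos

\subsection{Proof of Lemma \ref{l:beta}}

The function
\[
h(\lambda)=(\partial_rH)(1-\lambda,\lambda)
=-u+\sum_iw_i\,k\big((1-\lambda)w_i,\lambda w_i\big)
\]
is continuous on $[0,1]$. Since $K(a,0)=1$, we have $h(0)=-u<0$. Since
$k(0,b)\ge b/2$, we have $h(1)\ge-u+\sigma^2/2>0$. So $h(\beta)=0$ for
some $\beta\in(0,1)$.

By Lemma \ref{l:K}(i), $H(\cdot,\beta)$ is concave, so its maximum is at
$r=1-\beta$. By Lemma \ref{l:K}(ii), this maximum is at most
$-u+\sigma^2/8-\Gamma=-u/2-\Gamma$.

Finally, the inequality $ak\le(a+b)^2/8$ and $h(\beta)=0$ give
$u\le\sigma^2/(8(1-\beta))$. By (\ref{norm}), this means
$\beta\ge1/2$. \halmos

\subsection{Proof of Lemma \ref{l:flux}}

Fix $i$ and put $a=rw_i$, $b=\lambda w_i$ and $x=a+b$. Under
$P_r^\lambda$ the variable $V=X_i/w_i$ has the law
\[
\frac{\delta_0(dv)+ae^{xv}\ind_{(0,1)}(v)\,dv}{Z},\qquad
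Z=e^aK(a,b)=1+a\int_0^1e^{xv}dv\le e^x .
\]
Let $\ell(0)=0$ and $\ell(v)=1/a+v$ for $v>0$. Differentiating in $a$
with $b$ fixed gives
\[
E[\ell(V)]=\partial_a\log Z=1+k,\qquad
f_i^\lambda(r,w_is)=w_i\Cov\big(\ind_{\{V>s\}},\ell(V)\big).
\]

(i) The covariance of two nondecreasing functions of $V$ is nonnegative,
so $f_i^\lambda\ge0$. Integrating over $s$,
\[
\frac{1}{w_i^2}\int_0^{w_i}f_i^\lambda\,dy=\Cov(V,\ell(V))
\ge\frac{\Cov(V,\ind_{\{V>0\}})}{a}
=\frac1{Z^2}\int_0^1ve^{xv}dv .
\]
By Jensen's inequality the last integral is at least $e^{2x/3}/2$. Since
$Z\le e^x$, the claim follows.

(ii) Take $\lambda=\beta$ and $y=w_is$ with $0\le s<1$. The covariance
formula gives
\[
f_i^\beta(r,y)=\frac{w_i}{Z}\int_s^1\big(1-a(1-v)-ak\big)e^{xv}dv .
\]
By (\ref{Xi}), $f_i^0(r,y)=w_i(1-s)e^{-a(1-s)}$. Therefore
\[
\frac{e^{\beta y}f_i^0(r,y)}{K}=\frac{w_i(1-s)e^{xs}}{Z}
=\frac{w_i}{Z}\int_s^1\big(1-x(1-v)\big)e^{xv}dv .
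\]
The difference of these two expressions is
\[
\frac{w_i}{Z}\int_s^1\big(ak-b(1-v)\big)e^{xv}dv
\le\frac{w_ie^x}{Z}\int_0^\infty(ak-bg)^+dg
=\frac{w_ie^b(ak)^2}{2bK}.
\]
We take the last quantity as $\Delta_i(r)$. Since $K\ge1$ and
$k\le be^b/2$,
\[
\Delta_i(r)\le w_ia^2be^{3b}/8\le r^2w_i^4e^{3w_*}/8 .
\]

For the second bound use $e^b/K\le x/a$, which follows from (\ref{K}),
and $ak\le\min\{x^2/8,1\}$. These give
\[
\Delta_i(r)\le\frac{r+\beta}{2r\beta}
\min\Big\{\frac{(r+\beta)^4w_i^4}{64},\,1\Big\}.
\]
Let $1/9\le r\le1$ and $1/2\le\beta\le1$. Then
$(r+\beta)/(2r\beta)\le6$. The function $(r+\beta)^5/(r\beta)$ increases
in $\beta$. At $\beta=1$ it is convex in $r$, so checking the endpoints
shows that it is at most $32$. Hence $\Delta_i(r)\le\min\{w_i^4/4,6\}$.

If $w_i^4\le24$, then
$w_i^4/4=\gamma(w_i)(576+15w_i^2)/4\le163\,\gamma(w_i)$. If $w_i^4>24$,
then $6\le163\,\gamma(w_i)$, because $\gamma$ is increasing. \halmos

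\subsection{Proof of Lemma \ref{l:occ}}

Let $J=[u-2w_*,u+2w_*]$. Integrating (\ref{flux}) over $v\in J$ gives
\[
\frac{d}{dr}\int_JP_r^\lambda(X>v)\,dv
=\sum_i\int_0^{w_i}f_i^\lambda(r,y)\,P_r^\lambda\big(X^{(i)}+y\in J\big)\,dy .
\]
For $0\le y\le w_i$ we have $|X^{(i)}+y-X|\le w_*$, so $X^{(i)}+y\in J$
on $N$. The right-hand side is therefore at least
$m^\lambda(r)P_r^\lambda(N)$. The function being differentiated takes
values in $[0,4w_*]$, which proves the first claim.

Under (\ref{norm}), Lemma \ref{l:flux}(i) gives
$m^\lambda(r)\ge2u\,e^{-2(r+\lambda)w_*}$, and (\ref{occ}) follows.
\halmos

\end{document}
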